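\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Cone}{Cone}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{On critical points under quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yeganefar proved that a complete manifold with lower quadratic curvature decay and infinite topological type has an asymptotic cone whose basepoint is not a pole. We give a short proof which uses no triangle comparison. It rests on a Pythagorean inequality at the critical points of the distance function, which comes directly from the second variation formula and passes unchanged to the cone.
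\end{abstract}

\section{Introduction}
Let $M$ be a connected, complete, noncompact Riemannian manifold. Fix $m_0\in M$ and write $r=d(m_0,\cdot)$. We are concerned with the question of when $M$ has \emph{finite topological type}, that is, when it is homeomorphic to the interior of a compact manifold with boundary. By a theorem of Abresch \cite{A}, it is enough that the sectional curvature satisfy $K\geq -C/r^{2+\epsilon}$ for some $C,\epsilon>0$. The borderline exponent leads to the following class.

\begin{definition}
Let $C>0$. The pointed manifold $(M,m_0)$ has lower $C$-quadratic curvature decay if $K\geq -C/r^2$ on $M\setminus\{m_0\}$. It has lower quadratic curvature decay if this holds for some $C$.
\end{definition}

This condition alone says nothing about topology: Gromov observed that every noncompact manifold carries such a metric (see \cite[Lemma 2.1]{LS}). Finiteness was obtained under further assumptions on volume or Ricci curvature by Sha--Shen \cite{SS} and Lott--Shen \cite{LS}, and for asymptotically flat manifolds with cone structure at infinity by Petrunin--Tuschmann \cite{PT}. Yeganefar then gave a general criterion in terms of asymptotic cones, whose definition is recalled in Section 2. A point of a metric space is called a \emph{pole} if the rays issuing from it cover the space, a ray being an isometric embedding of $[0,\infty)$.

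\begin{theorem}[{\cite[Theorem 1.2]{Y}}]\label{main}
Suppose that $(M,m_0)$ has lower quadratic curvature decay and is not of finite topological type. Then there are numbers $R_i\to\infty$ such that, for every nonprincipal ultrafilter $\omega$, the basepoint of $\Cone_{\omega,\{R_i\}}(M,m_0)$ is not a pole.
\end{theorem}

Our purpose is to give a simpler proof. We show that if $q$ is a critical point of $r$, then
\begin{equation}\label{pyth}
r(p)^2\leq r(q)^2+(1+C)\,d(q,p)^2\qquad\text{for all }p\in M.
\end{equation}
This inequality is homogeneous, so it survives rescaling and passage to the limit. It says that $r^2$ grows at most to second order as one leaves $q$, whereas along a ray $r^2$ grows to first order. That is the whole argument.

The proof in \cite{Y} goes instead through an excess estimate, in the manner of \cite{SS} and \cite{LS}. Since the curvature bound blows up at $m_0$, one has to cut a small hinge out of a large triangle, confine the resulting geodesics to the complement of a ball, apply Toponogov's theorem there, and estimate with the hyperbolic law of cosines. None of these steps is needed below. We use a variation field whose length is proportional to $r$, and this cancels the singularity of $C/r^2$ exactly.

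\medskip
\noindent{\bf Remarks.}
\begin{itemize}
\item[i)] The plan of rescaling at a divergent sequence of critical points is that of \cite{PT} and \cite{Y}; the latter adapts an argument of Sormani \cite{So}. For asymptotically flat manifolds, the proof of \cite[Theorem A(i)]{PT} uses a limiting form of (\ref{pyth}) with $C=0$, obtained from Toponogov's theorem.
\item[ii)] The techniques behind (\ref{pyth}) are classical. Our variation field is the usual one for bounding the Hessian of a squared distance; see \cite[Chapter 10]{V}, where, as we recall, the hypothesis $K\geq -C/r^2$ is also considered. A related mean curvature bound is derived in \cite[Section 3]{LS}. Upper barriers go back to Calabi \cite{Ca}, and integrating a Hessian bound along a geodesic is a known route to comparison theorems \cite{Ka}. Our contribution is only to observe that these tools give the global inequality (\ref{pyth}), and that it suffices for Theorem \ref{main}.
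\end{itemize}

Section 2 fixes the notation for asymptotic cones. Section 3 contains the proofs of (\ref{pyth}) and of the theorem.

\section{Asymptotic cones}
This section contains only definitions; see \cite[Chapter 9]{K} for more.

\subsection{Ultralimits}
A nonprincipal ultrafilter $\omega$ on $\N$ assigns a limit $\lim_\omega a_i$ to every bounded real sequence. This limit extends the usual one and respects sums, products and non-strict inequalities.

Given pointed metric spaces $(M_i,m_i,d_i)$, consider the sequences $p_i\in M_i$ for which $d_i(m_i,p_i)$ is bounded, with the pseudodistance $\lim_\omega d_i(p_i,p_i')$. Identifying sequences at distance zero gives a metric space, the \emph{ultralimit}. We write $d_\omega$ for its distance and $p_\omega$ for the class of $\{p_i\}$. Its basepoint is $m_\omega$.

\subsection{Rescaling}
\begin{definition}
For positive numbers $R_i$, the space $\Cone_{\omega,\{R_i\}}(M_i,m_i)$ is the ultralimit of the spaces $(M_i,m_i,d_i/R_i)$. When all the $(M_i,m_i)$ equal $(M,m_0)$ and $R_i\to\infty$, it is called an asymptotic cone of $M$.
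\end{definition}

\section{A Pythagorean inequality for critical points}
Geodesics in $M$ are parametrized with constant speed on $[0,1]$. A point $q\neq m_0$ is \emph{critical} for $r$ if for every $v\in T_qM$ there is a minimal geodesic $\sigma$ from $m_0$ to $q$ with $\langle v,\sigma'(1)\rangle\leq 0$.

We use two standard facts, neither of which involves a curvature assumption. The first is the topological input of the earlier proofs as well.

\begin{itemize}
\item[(A)] \emph{The isotopy lemma of Grove and Shiohama} (\cite{GS}; see \cite[Lemma 1.4]{C} or \cite[Corollary 1.9]{Gr}). If the critical points of $r$ form a bounded set, then $M$ has finite topological type.

\item[(B)] \emph{The variation formulas} (see \cite[Chapter 9]{dC}). Let $c_h$ be a smooth variation of a geodesic $\sigma=c_0$, with variation field $V$, such that every curve $h\mapsto c_h(s)$ is a geodesic. Then $E(h)=\int_0^1|c_h'(s)|^2\,ds$ satisfies
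$$E'(0)=2\langle V,\sigma'\rangle\Big|_0^1,\qquad
E''(0)=2\int_0^1\Big(|V'|^2-K(V,\sigma')\,|V\wedge\sigma'|^2\Big)ds,$$
where the curvature term is zero wherever $V\wedge\sigma'=0$.
\end{itemize}

\begin{lemma}\label{estimate}
If $(M,m_0)$ has lower $C$-quadratic curvature decay and $q$ is critical for $r$, then (\ref{pyth}) holds.
\end{lemma}

\begin{proof}
Let $\gamma$ be a minimal geodesic from $q$ to $p$ and put $\ell=d(q,p)=|\gamma'|$. Fix $\epsilon>0$ and set
$$Q(t)=(1+C)\ell^2t^2+\epsilon(t+t^2).$$
The continuous function $r(\gamma(t))^2-Q(t)$ attains its minimum over $[0,1]$ at some $t_0$. It suffices to show that $t_0=1$. Indeed, comparing the values at $1$ and at $0$ then gives $r(p)^2\leq r(q)^2+(1+C)\ell^2+2\epsilon$, and $\epsilon$ is arbitrary.

Let $\sigma$ be a minimal geodesic from $m_0$ to $\gamma(t_0)$. If $t_0=0$, use the criticality of $q$ to choose it with $\langle\gamma'(0),\sigma'(1)\rangle\leq0$. Let $W$ be the parallel field along $\sigma$ with $W(1)=\gamma'(t_0)$, and consider
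$$c_h(s)=\exp_{\sigma(s)}\big(h\,s\,W(s)\big).$$
The curve $c_h$ joins $m_0$ to $\gamma(t_0+h)$, so $E(h)\geq r(\gamma(t_0+h))^2$, with equality at $h=0$. Hence the smooth function
$$\phi(h)=E(h)-Q(t_0+h)$$
attains its minimum over $[-t_0,1-t_0]$ at $h=0$.

The variation field is $V=sW$, so $|V'|=\ell$. Since $r(\sigma(s))=s|\sigma'|$, we have
$$|V\wedge\sigma'|\leq s\ell\,|\sigma'|=\ell\, r(\sigma(s)),
\qquad\text{and so}\qquad
-K(V,\sigma')\,|V\wedge\sigma'|^2\leq C\ell^2 .$$
By (B), $E''(0)\leq 2(1+C)\ell^2$. Thus $\phi''(0)\leq-2\epsilon<0$, which rules out $0<t_0<1$. If $t_0=0$, then (B) gives $\phi'(0)=2\langle\gamma'(0),\sigma'(1)\rangle-\epsilon<0$, which is also impossible. Therefore $t_0=1$.
\end{proof}

We now pass to the limit. It costs nothing to let the manifold vary, so we also recover \cite[Proposition 3.2]{Y}, on which the estimates of the criticality radius in that paper are based.

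\begin{prop}\label{limit}
Let $(M_i,m_i)$ be complete pointed manifolds with lower $C$-quadratic curvature decay, for one constant $C$. Let $q_i$ be critical for $d_i(m_i,\cdot)$ and put $R_i=d_i(m_i,q_i)$. Then, for every nonprincipal ultrafilter $\omega$, no ray from $m_\omega$ in $\Cone_{\omega,\{R_i\}}(M_i,m_i)$ passes through $q_\omega$.
\end{prop}

\begin{proof}
We have $d_\omega(m_\omega,q_\omega)=1$. Given any point $p_\omega$ of the cone, apply (\ref{pyth}) to $q_i$ and $p_i$, divide by $R_i^2$ and take the $\omega$-limit:
$$d_\omega(m_\omega,p_\omega)^2\leq 1+(1+C)\,d_\omega(q_\omega,p_\omega)^2 .$$
If a ray $\rho$ from $m_\omega$ passed through $q_\omega$, we would have $q_\omega=\rho(1)$. Taking $p_\omega=\rho(1+t)$ with $t>0$ would give $(1+t)^2\leq1+(1+C)t^2$, that is, $2\leq Ct$. This is false for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (A), there are critical points $q_i$ of $r$ with $R_i=r(q_i)\to\infty$. Apply Proposition \ref{limit} with $(M_i,m_i)=(M,m_0)$.
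\end{proof}

\noindent{\bf Remarks.}
\begin{itemize}
\item[i)] The curvature bound was used only on planes tangent to minimal geodesics issuing from $m_0$. Theorem \ref{main} therefore holds when $K\geq -C/r^2$ is assumed for these radial planes alone.
\item[ii)] Only small values of $t$ were needed in Proposition \ref{limit}. Thus a minimizing geodesic from $m_\omega$ which reaches $q_\omega$ cannot be prolonged at all as a minimizing geodesic.
\item[iii)] The excess estimate \cite[Lemma 3.1]{Y} follows from (\ref{pyth}), with the explicit constant $\epsilon=1/(1+C)$. Scale the metric so that the critical point has $r(q)=1$, and suppose that $r(m)\geq1+\epsilon$. Let $p$ lie at distance $\epsilon$ from $q$ on a minimal geodesic from $q$ to $m$. Then $r(p)\leq\sqrt{1+\epsilon}<1+\epsilon/2$, and so
$$d(q,m)=\epsilon+d(p,m)\geq\epsilon+r(m)-r(p)>r(m)-1+\epsilon/2 .$$
\end{itemize}

\end{document}
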